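\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Uniqueness and non-uniqueness of weak solutions of semilinear
wave equations with scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\p_t^2u-\Delta u+\frac\mu t\p_tu=|u|^p$, $t\ge1$, $\mu\ge0$, in the
class $L^p_{loc}$ of weak solutions. For $n=2$ we prove that every weak solution
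coincides with the regular one if $p$ is below the Strauss exponent
$p_s(2)=\frac{3+\sqrt{17}}2$. For $\mu=0$ this fails at every $p>p_s(2)$.
For $n\ge4$ uniqueness fails for every $p>1$, even for zero data: weak solutions
are weakly dense among strict supersolutions. For small $p$ the proof uses
Besicovitch sets. We also obtain global small data weak solutions in the whole
conjectured range $n\ge2$, $\mu\ge0$, $p>\max\{p_s(n+\mu),1+\frac2n\}$, with no
upper bound on $p$.
\end{abstract}

\noindent\textbf{Keywords.} Scale-invariant damping, Strauss exponent, weak
solution, Wolff inequality, convex integration.

\tableofcontents

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\square u+\frac\mu t\p_tu=|u|^p,&&(t,x)\in[1,T)\times\R^n,\\
&(u,\p_tu)(1,x)=\ve(u_0,u_1)(x),&&x\in\R^n,
\end{aligned}\right.
\end{equation}
where $\square=\p_t^2-\Delta$, $n\ge2$, $\mu\ge0$, $p>1$, $\ve\ge0$,
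$1<T\le\infty$, and $u_0,u_1\in C_c^\infty(B(0,M))$ with $M>1$.

For $\mu=0$ the critical power for small data is the positive root $p_s(n)$ of
$(n-1)p^2-(n+1)p-2=0$; see \cite{J,LS,GLS} and the references there. In high
dimensions the limited smoothness of $|u|^p$ restricts the existence theory.
The results of \cite{SW} complete the range $p>p_s(n)$ for $n\le9$.

For $\mu>0$ the expected critical power is
$p_{crit}(n,\mu)=\max\{p_s(n+\mu),1+\frac2n\}$ (see \cite{DLR,IKTW}). For blowup
when $p\le p_{crit}(n,\mu)$ we refer to \cite{Wa,IS,FLT} and their references.
The remaining half of the conjecture is posed in \cite{HLY}.

\medskip\noindent{\bf Question (A).} {\it If $p>p_{crit}(n,\mu)$ and $\ve$ is
small, does \eqref{P} have a global weak solution?}

\medskip\noindent The following is known.

$\bullet$ The answer is yes for $n=1$ \cite{DA2}, and for $n=2$ by the series of
papers containing \cite{HLY}; see the survey in \cite{LY1}.

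$\bullet$ For $n=3$ it is yes if $\mu\ge\frac{14}5$ \cite{LY1,LY2}. The values
$\mu\in\{1\}\cup(2,\frac{14}5)$ are listed as open in \cite{LY2}.

$\bullet$ For $n\ge4$ there are results for $\mu\le2$ (see \cite{HLY,LY1}) and for
large $\mu$ \cite{DA1}, under restrictions on $p$. The general case $\mu\ge2$ is
listed as open in \cite{LY1}.

\medskip
We call $u\in L^p_{loc}([1,T)\times\R^n)$ a \emph{weak solution} of \eqref{P} if,
for all $\psi\in C_c^\infty([1,T)\times\R^n)$,
\[
\iint u\Big(\square\psi-\p_t\big(\tfrac\mu t\psi\big)\Big)
=\iint|u|^p\psi+\ve\int\big((u_1+\mu u_0)\psi-u_0\p_t\psi\big)\big|_{t=1}dx .
\]
Nothing is required beyond the integrability of the nonlinearity. A contraction
argument gives uniqueness only in its own iteration space, and unconditional
uniqueness theorems such as \cite{Pl} assume Sobolev regularity. This leaves a
second question.

\medskip\noindent{\bf Question (B).} {\it Do the data determine the weak solution?}

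\medskip\noindent Our main results are the next three theorems. Put
$\Omega_T=\{1<t<T,\ |x|<t-1+M\}$.

\begin{theorem}\label{T1}
Let $n=2$.

(i) Let $\mu\ge0$ and $1<p<p_s(2)$. If \eqref{P} has a locally bounded weak
solution on $[1,T)$, then it has no other weak solution on $[1,T)$.

(ii) Let $\mu=0$ and $p>p_s(2)$. Then \eqref{P} with zero data has a nonzero global
weak solution supported in $\overline\Omega_\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\mu\ge0$ and
\begin{equation}\label{range}
n\ge4,\ p>1,\qquad\text{or}\qquad n=3,\ p\ge3 .
\end{equation}
Suppose that $\ve\ge0$ is arbitrary and $T-1$ is small, or that $T<\infty$ is
arbitrary and $\ve\ge0$ is small. Then \eqref{P} has uncountably many weak
solutions supported in $\overline\Omega_T$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\ge2$, $\mu\ge0$ and $p>p_{crit}(n,\mu)$. For all small $\ve\ge0$, \eqref{P}
has a global weak solution supported in $\overline\Omega_\infty$. For $n=2,3$ it
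can be taken continuous. For $n=2$ and $p<p_s(2)$ it is the only weak solution.
For $n\ge4$ there are uncountably many.
\end{theorem}

\begin{remark}
For $\square u=|u|^p$ the space $L^p_{t,x}$ is scaling critical at
$p=\frac{n+1}{n-1}$. Thus uniqueness holds in a supercritical class when $n=2$ and
$3<p<p_s(2)$. It fails in a subcritical class when $n\ge4$ and
$p<\frac{n+1}{n-1}$.
\end{remark}

\begin{remark}
Theorem \ref{T3} answers Question (A) in the class $L^p_{loc}$. For $n\ge4$ we claim
no further regularity, so it does not give finite energy solutions or solutions in
the Strichartz classes of \cite{HLY}. Question (B) is left undecided for $n=3$,
$p<3$, and for $n=2$ when $p=p_s(2)$ or when $\mu>0$ and $p>p_s(2)$.
\end{remark}

\begin{remark}
The closest non-uniqueness result that we know is that of Qu and Zhang \cite{QZ}.
They use convex integration to construct generalized (``singular'') weak solutions
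of semilinear wave equations on the circle.
\end{remark}

The substitution $v=t^{\mu/2}u$ turns \eqref{P} into $\cD(v)=0$, where
\begin{equation}\label{D}
\cD(v)=\cL v-a|v|^p,\quad \cL=\square+V,\quad V=\frac m{t^2},\quad
m=\frac{\mu(2-\mu)}4,\quad a=t^{-\mu(p-1)/2}.
\end{equation}
The data become $\ve(u_0,u_1+\frac\mu2u_0)$, and $\ve v_L$ denotes the solution of
$\cL v=0$ with these data. Let $\rho=\frac{n-1}2$, and let $J^+(K)$ be the causal
future of a set $K$.

A \emph{strict supersolution} is a function $v\in C^2([1,T)\times\R^n)$ that has the
given data, is supported in $\overline\Omega_T$, and satisfies $\cD(v)>0$ in
$\Omega_T$ and, for every compact $K\subset\Omega_T$,
\begin{equation}\label{margin}
\cD(v)/\Lambda\to\infty\quad\text{as }t\to T,\text{ uniformly on }J^+(K).
\end{equation}
Here $\Lambda=\varpi\big(t^{-2}+a(\varpi+|v|)^{p-1}\big)$ and
$\varpi=((t+M)^2-|x|^2)^{-\rho}$.

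\begin{theorem}[Density of weak solutions]\label{T4}
Assume \eqref{range} and $1<T\le\infty$. Suppose that the set $X$ of strict
supersolutions is nonempty, and let $\overline X$ be its weak closure in
$L^p_{loc}([1,T)\times\R^n)$. Then the $v\in\overline X$ for which $t^{-\mu/2}v$ is a
weak solution of \eqref{P} form an uncountable dense subset of $\overline X$.
\end{theorem}

We describe the proofs and the ideas that they borrow. For Theorem \ref{T1}(i) we
measure the source $|u|^p$ by a sum over thin plates tangent to the light cone. This
is a Lorentzian analogue of the energy of Hedberg and Wolff \cite{HeW}. Using the
broad--narrow argument of \cite{BG} and Lorentz rescaling as in \cite{Wo}, we bound
the energy of the next Picard iterate by a second functional. The series in this
bound converges precisely when $p<p_s(2)$. The second functional is controlled by the
first, because otherwise the solution could not exist at later times. This step is
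modelled on the testing conditions of Kalton and Verbitsky \cite{KV}.
Theorem \ref{T1}(ii) uses a self-similar solution, in the spirit of \cite{HaW,KW}.

Theorem \ref{T4} follows the Baire category scheme of De Lellis and Sz\'ekelyhidi
\cite{DS}. One must turn a fixed fraction of the defect $\cD(v)$ into $L^p$ mass.
For $p\ge\frac n{n-2}$ concentrated stationary bumps do this; compare \cite{Pa,MS}.
For smaller $p$ we use instead that, when $n\ge4$, a positive source of arbitrarily
small mass can emit high frequency beams of unit amplitude. The beams keep
travelling, so we aim them into a Besicovitch set, where their $L^p$ mass is
negligible because $p<2$. The use of such sets to compress wave packets goes back to
Fefferman \cite{Fe}.

Theorem \ref{T3} then needs only one explicit supersolution. For $n=2,3$ it dominates
the Picard iterates, as in the comparison arguments of \cite{J,LY2}.

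\section{Wolff-type estimates in two space dimensions}

In this section $n=2$ and $2\le p<p_s(2)$, so $p<4$. Let
$E=\frac1{2\pi}(t^2-|x|^2)^{-1/2}\one_{|x|<t}$ and $E_\delta=E\one_{t\le\delta}$.
The function $f\ge0$ is integrable with compact support, and $f(S)=\int_Sf$. The
parameters $d,\theta,L$ range over $\{1,\frac12,\frac14,\dots\}$.

For $\omega\in S^1$ put $s=t+x\cdot\omega$, $y=x\cdot\omega^\perp$,
$\sigma=t-x\cdot\omega$, so that $t^2-|x|^2=s\sigma-y^2$, and let
\[
P_{\omega,d}=\{|t|\le1,\ |y|\le d,\ |\sigma|\le d^2\}.
\]
For each $d$ choose $1/d$ equally spaced directions $\omega$. For each of them tile
$\R^3$ by translates of $P_{\omega,d}$. The tiles are called \emph{plates} of width
$d_P=d$, and $AP$ is the concentric dilate of $P$. We use two elementary facts.

\smallskip
(G1) For $d'\le d$, one has $P_{\omega',d'}\subset AP_{\omega,d}$ with $A=O(1)$ if
and only if $|\omega-\omega'|=O(d)$. Indeed $P_{\omega',d'}$ is spanned by
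$(1,\omega')$, $d'(0,\omega'^\perp)$ and $d'^2(0,\omega')$.

(G2) If $B\subset CB'$ are centred parallelepipeds, the sum of $f(\cdot)^p$ over a
tiling by $B$ is at most a constant times the sum over a tiling by $B'$. This follows
from superadditivity of $r\mapsto r^p$.

\smallskip
Fix $A_0$ such that each plate of width at most $d$ lies in $A_0P$ for some plate $P$
of width $d$. Define
\begin{gather*}
e_P=d_P^{3-p}f(P)^p,\qquad G_A(P)=\sum_{d_{P'}\le d_P,\ P'\subset AP}e_{P'},
\qquad G=G_{A_0},\\
\cW(f)=\sum_Pe_P,\qquad \cV(f)=\sum_Pd_P^{3-p}G(P)^p .
\end{gather*}
By (G1), $G_A(P)$ is at most the sum of $G$ over $O_A(1)$ neighbouring plates of the
same width. So enlarging $A_0$ changes $\cV$ by a bounded factor. Also $\cW^{1/p}$ is
a monotone norm, and translating $f$ changes it by a bounded factor.

We quote Wolff's inequality \cite{HeW} (see also \cite[Sections 3.6 and 4.5]{AH}).
For a measure $\lambda\ge0$ on $\R$,
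\begin{equation}\label{wolff}
\big\|(|s|^{-1/2}\one_{|s|\le2})*\lambda\big\|_{L^p(\R)}^p
\lesssim\sum_dd^{-p}\int_\R\lambda([s-d^2,s+d^2])^p\,ds .
\end{equation}

\begin{lemma}\label{L21}
Fix $\omega$, and let $w=(\one_\Gamma E)*f$ with
$\Gamma=\{s\le2,\ \frac14\le\sigma\le2\}$. Then
\[
\sup_{\sigma}\iint w^p\,ds\,dy+\int_{\R^3}w^p\lesssim\cW(f).
\]
On the right one may omit the plates whose width is below a small absolute constant
$c$ and whose direction is within $c$ of $\omega$. If $\Gamma$ is replaced by
$\Gamma\cap\{s\ge\frac14\}$, one may do the same near $-\omega$ as well.
\end{lemma}

\begin{proof}
Each plate affects only a bounded range of $\sigma$. So it suffices to treat one
plane, say $\Sigma=\{\sigma=0\}$. For a source point $z$ with
$-2\le\sigma_z\le-\frac14$ put
\[
\phi_z(y)=s_z+\frac{(y-y_z)^2}{|\sigma_z|},\qquad \nu_z(y)=\tfrac12\phi_z'(y).
\]
At $\zeta=(s,y,0)$ the kernel is at most $C(s-\phi_z(y))^{-1/2}$. It vanishes unless
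$0<s-\phi_z(y)\le2$ and $|\nu_z(y)|\le3$. For each $y$ apply \eqref{wolff} to the
image under $z\mapsto\phi_z(y)$ of $f$ restricted to $|\nu_z(y)|\le3$. This gives
\[
\int_\Sigma w^p\lesssim\sum_dd^{-p}\int_\Sigma N_d^p,\qquad
N_d(\zeta)=f\{z:|\nu_z(y)|\le3,\ |s-\phi_z(y)|\le d^2\}.
\]
A source counted in $N_d(\zeta)$ satisfies
$\zeta-z=|\sigma_z|(\nu_z^2,\nu_z,1)+(O(d^2),0,0)$. Hence those whose slope $\nu_z(y)$
lies in a given interval of length $\theta\ge d$ belong to $CP$, for a plate
$P\ni\zeta$ of width $\theta$. (For lengths above $1$ use width $1$.)

Let $M_j$ be the largest mass of counted sources with slopes in a closed interval of
length $2^jd$. Fix a small $\epsilon>0$ and take the least $j\ge0$ with
$M_j\ge(1-2^{-\epsilon j-1})N_d$. Then $\theta=2^jd\le8$. If $j=0$, then
$N_d\le2f(CP)$ for a plate $P\ni\zeta$ of width $d$. If $j>0$, every point of the
maximizing interval is more than $\theta/4$ away from a part of that interval of mass
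at least $M_j-M_{j-1}\gtrsim2^{-\epsilon j}N_d$. Thus
\[
N_d^2\lesssim(\theta/d)^\epsilon b_P(\zeta)
\]
for a plate $P$ of width $\min\{\theta,1\}$. Here $b_P(\zeta)$ is the $f\otimes f$
measure of the pairs in $CP$ that are counted at $\zeta$ and whose slopes differ by at
least $\theta/4$.

The slopes are bounded, so the plates of small width that occur have directions away
from $\omega$. In particular $|P\cap\Sigma|\lesssim d^3$ when $j=0$, and this case
contributes at most $C\cW(f)$.

For a fixed pair, $\phi_z-\phi_{z'}$ is a polynomial of degree at most two. So the pair
is counted in $b_P$ on a set of area $O(d^4/\theta)$. Since $b_P\le f(CP)^2$ and
$p\ge2$,
\[
d^{-p}\int_\Sigma b_P^{p/2}\lesssim(d/\theta)^{4-p}\theta^{3-p}f(CP)^p .
\]
If $\epsilon p/2<4-p$, we can sum over $d\le\theta$ and then over $P$.

Finally, on $\Gamma\cap\{s\ge\frac14\}$ the kernel is bounded where
$|\nu_z|\le\frac1{10}$. That part is controlled by the plates of width $1$. For the
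rest, repeat the proof with the condition $\frac1{10}\le|\nu_z(y)|\le3$.
\end{proof}

\begin{lemma}\label{L22}
There is $c>0$ such that $\cW\big((E_\delta*f)^p\big)\lesssim\delta^c\,\cV(f)$ for
$0<\delta\le1$.
\end{lemma}

\begin{proof}
We may take $\delta$ dyadic. Let $P$ have direction $\omega$ and width $d$. Split
\[
E_\delta=\sum_{L\le\delta}\ \sum_{d\le\theta\le1}E^{L,\theta}.
\]
Here $E^{L,\theta}$ is the restriction of $E$ to $L/2<t\le L$ and
$\theta^2/4<\sigma/2t\le\theta^2$, with the lower bound on $\sigma$ dropped when
$\theta=d$. Put $F^{L,\theta}(P)=\int_P(E^{L,\theta}*f)^p$. Assign to $P$ a parent
plate $Q$ of width $\theta$ with $P\subset A_0Q$, and let $N=\theta/d$. We claim that
\begin{equation}\label{two}
\sum_PF^{L,\theta}(P)\lesssim L^{2-p/2}G_A(Q),\qquad
F^{L,\theta}(P)\lesssim L^{2-p/2}\min\{1,(LN^2)^{-1}\}G_A(Q),
\end{equation}
where the sum is over the plates with given $\omega$, $d$ and $Q$.

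Only the restriction of $f$ to $CQ$ matters. Let $\tilde f$ be its image, as a measure,
under the inverse of
\[
R(s,y,\sigma)=L(s,\theta y,\theta^2\sigma).
\]
Then $E\circ R=(L\theta)^{-1}E$. The rescaled kernel lives in $\{s,\sigma\le2\}$. It
lives in $\{\sigma\ge\frac14\}$ if $\theta>d$, in $\{s\ge\frac14\}$ if $\theta<1$, and
always in the union of these two sets. So Lemma \ref{L21} applies, with $\omega$ or
$-\omega$. When $\theta<1$ it needs no thin plates with direction near $-\omega$.

A plate of width $d'$ with direction away from $-\omega$ is comparable to a translate
of the box spanned by $l(\nu),d'l'(\nu),d'^2l''$. Here $l(\nu)=(1,\nu,\nu^2)$ in the
coordinates $(s,y,\sigma)$, and $\nu=O(1)$. We have $Rl(\nu)=Ll(\theta\nu)$. Therefore
$R$ maps each plate that is needed into a translate of
\[
CLP_{\omega'',\theta d'}\subset CP_{\omega'',\sqrt L\theta d'}
\]
for every $\omega''$ in an arc of length comparable to $\theta d'$. (For $\theta=1$
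this is immediate in all directions.) For fixed $d'$ these arcs have bounded overlap
and lie within $C\theta$ of $\omega$. Round $\sqrt L\theta d'$ down to a dyadic width.
Each arc contains about $L^{-1/2}$ of the directions chosen at that width. Averaging
(G2) over them bounds the relevant part of $\cW(\tilde f)$ by
\[
CL^{1/2}(\sqrt L\theta)^{p-3}G_A(Q).
\]
The Jacobian of $R$ is $L^3\theta^3$, which gives the first bound in \eqref{two}. On a
plane $\sigma=\text{const}$ the Jacobian is $L^2\theta$. So for $\theta>d$ the integral
of $(E^{L,\theta}*f)^p$ over such a plane is at most $CL^{1-p/2}\theta^{-2}G_A(Q)$. As
$P$ has thickness $2d^2$ in $\sigma$, the second bound follows.

The plates of width $d$ with parent $Q$ have $O(N)$ directions. By \eqref{two}, for
$0\le\tau\le p-1$,
\[
\sum_{P}d^{3-p}F^{L,\theta}(P)^p
\lesssim N^{p-2-2\tau}L^{p(4-p)/2-\tau}\,\theta^{3-p}G_A(Q)^p ,
\]
the sum now being over all these plates. The condition $p<p_s(2)$ says exactly that
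$p-2<p(4-p)$. So for $\tau$ slightly above $\frac{p-2}2$ the prefactor is at most
$(L/N)^c$. Sum over $Q$ with $L,N$ fixed. Minkowski's inequality then gives
\[
\cW\big((E_\delta*f)^p\big)^{1/p^2}\lesssim\sum_{L\le\delta}\sum_{N\ge1}
\big((L/N)^c\,\cV(f)\big)^{1/p^2}\lesssim(\delta^c\cV(f))^{1/p^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L23}
Let $0\le g\in L^1_{loc}(\R^3)$ vanish for $t<1$ and satisfy $(E*g)^p\le C_0g$ for
$t\le T_2$. Let $T_1<T_2$. If $f\le g$ has compact support in $\{t\le T_1\}$, then
$\cV(f)\le C\cW(f)<\infty$. The constant $C$ depends only on $p$, $C_0$ and $T_2-T_1$.
\end{lemma}

\begin{proof}
\textbf{Part I. One iteration.} Let $0<h\le1$ and $f^+=C_0^{-1}(E_h*f)^p$. For each
width $d$ and chosen direction $\omega$, let $S_{\omega,d}$ be the set where
$\frac12<t<1$, $d^2/4<1-|x|/t\le d^2$, and $x/|x|$ lies in the arc of length $2\pi d$
centred at $\omega$. These sets are disjoint, have volume comparable to $d^3$, and lie
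in $CP_{\omega,d}$. Moreover $E\gtrsim1/d$ on the dilate $hS_{\omega,d}$ about the
origin. Hence
\[
f^+\gtrsim\sum_{\omega,d}\big(d^{-1}\one_{hS_{\omega,d}}*f\big)^p .
\]
If $P$ has direction $\omega$ and width $d$, H\"older's inequality shows that the
corresponding term has integral at least $ch^{3p}e_P$ over $CP$. For fixed $\omega,d$
the sets $CP$ have bounded overlap. So $f^+(AP)\gtrsim h^{3p}G(P)$ for a fixed $A$, and
\begin{equation}\label{low1}
\|f^+\|_{L^1}\gtrsim h^C\cW(f),\qquad \cW(f^+)\gtrsim h^C\cV(f).
\end{equation}
Put $\eta_P=d_P^{3-p}G(P)^{p-1}$ and $\tilde e_P=\eta_PG(P)$. Let $\tilde G_A$ be formed
from $\tilde e$ as $G_A$ is from $e$. Write $P'\prec P$ when $e_{P'}$ occurs in $G(P)$.
If $P'\prec P_1$, $P'\prec P_2$ and $d_{P_1}\le d_{P_2}$, then $P_1\subset AP_2$ by (G1).
The Cauchy--Schwarz and H\"older inequalities give
\begin{align*}
\cV(f)^2&=\Big(\sum_{P'}e_{P'}\sum_{P\succ P'}\eta_P\Big)^2
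\le\cW(f)\sum_{P'}e_{P'}\Big(\sum_{P\succ P'}\eta_P\Big)^2\\
&\le2\cW(f)\sum_P\eta_P\tilde G_A(P)
\le2\cW(f)\cV(f)^{1-1/p}\Big(\sum_Pd_P^{3-p}\tilde G_A(P)^p\Big)^{1/p}.
\end{align*}
Since $\tilde e_P\lesssim h^{-C}d_P^{3-p}f^+(AP)^p$, the last sum is at most
$Ch^{-C}\cV(f^+)$. Thus, when $0<\cW(f),\cV(f)<\infty$,
\begin{equation}\label{low2}
\cV(f^+)\gtrsim h^C\,\cV(f)^{p+1}\cW(f)^{-p}.
\end{equation}

\textbf{Part II. Infinitely many iterations.} Assume $f\ne0$. Put
$h_k=2^{-k-1}\min\{1,T_2-T_1\}$, $f_0=f$ and $f_{k+1}=C_0^{-1}(E_{h_k}*f_k)^p$. The $f_k$
are supported in one compact subset of $\{t\le T_2\}$, and $f_k\le g$ by induction. So
their $L^1$ norms are bounded. By \eqref{low1}, $\cW(f_k)$ and $\cV(f_k)$ are finite, and
$\cW(f_k)$ grows at most exponentially.

Let $q_k=\cV(f_k)/\cW(f_k)$. Lemma \ref{L22} and \eqref{low2} give
$q_{k+1}\ge ch_k^Cq_k^p$. Hence $\log q_k\ge p^k(\log q_0-C_1)$. By \eqref{low1} we also
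have $\cW(f_{k+1})\ge ch_k^Cq_k\cW(f_k)$. If $\log q_0>C_1$, then $\cW(f_k)$ grows faster
than any exponential, which is impossible. So $q_0\le e^{C_1}$.
\end{proof}

\section{Perturbations of supersolutions}

The first lemma supplies the perturbations for large $p$.

\begin{lemma}\label{L31}
Let $n\ge3$, $p\ge\frac n{n-2}$ and $A>0$. For all small $\ell>0$ there is
$0\le W\in C_c^2(B(0,\ell))$ with
\[
-\Delta W\ge W^p+AW-1,\qquad\int W^p\ge c\ell^n,\qquad\int W\le C\ell^{n+2},
\]
where $c,C>0$ depend only on $n$ and $p$.
\end{lemma}

\begin{proof}
Fix a smooth $0\le\zeta\le1$ equal to $1$ on $[0,\frac12]$ and to $0$ on
$[\frac34,\infty)$. For $0<r_0\le\ell/2$ put
\[
U=\ell^n\max\{r,r_0\}^{2-n},\qquad g=U^p+AU,\qquad S=\zeta(r/\ell)(g-\tfrac12).
\]
For small $\ell$ we have $g\le\frac14$ on $r\ge\ell/2$, so $S\ge g-1$ everywhere. The
integral $\int_0^\infty Sr^{n-1}dr$ is negative for $r_0=\ell/2$. It tends to $+\infty$
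as $r_0\to0$, because $(n-2)p\ge n$. Choose $r_0$ so that it vanishes.

Let $\Phi(r)=\int_0^rSs^{n-1}ds$. As $S$ changes sign once,
\[
0\le\Phi\le\Phi_0:=\int_0^\infty\zeta(r/\ell)gr^{n-1}dr
=\frac12\int_0^\infty\zeta(r/\ell)r^{n-1}dr\le\frac{\ell^n}{2n}.
\]
Also $\Phi(r)\le(r/r_0)^n\Phi_0$ for $r\le r_0$. Hence
$W(r)=\int_r^\infty\Phi s^{1-n}ds$ satisfies $0\le W\le U$ and $-\Delta W=S$, and it
vanishes for $r\ge\frac34\ell$. This proves the first and third inequalities.

Fix $\delta=\delta(n)<\frac14$ with $(2\delta\ell)^n\le\Phi_0/4$. The term $AU$ and the
region $r\ge\delta\ell$ contribute $o(\ell^n)$ to the integral defining $\Phi_0$. So
that integral reaches $\Phi_0/2$ at some $r_1<\delta\ell$. Then $\Phi\ge\Phi_0/4$ on
$[r_1,2\delta\ell]$, whence $W\ge cU$ on $[r_1,\delta\ell]$. Since
$\int_{r_1}^{\delta\ell}U^pr^{n-1}dr=\Phi_0/2-o(\ell^n)$, the second inequality follows.
\end{proof}

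The next lemma is a periodic variant of the Besicovitch construction in \cite{Ke}.

\begin{lemma}\label{L32}
Let $L\ge4$ and $\epsilon>0$. There is a finite sum $b(s,\xi)=\sum_ik_i(\xi-c_is)$, with
$k_i\ge0$ smooth and $1$-periodic, such that $\int_0^1b\,d\xi=1$ and
\[
b\le C\quad(0\le s\le1),\qquad
|\{\xi\in[0,1]:b(s,\xi)\ne0\}|\le\epsilon\quad(4\le s\le L).
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Fix $0\le\varphi\in C_c^\infty(0,1)$ with integral one. Put
$d_i(s)=2^{-i}(1-\frac{is}{2N})$ and
\[
b=\sum_{e\in\{0,1\}^N}\sum_{l\in\mathbb Z}\varphi\big(2^N(\xi-l-\xi_e(s))\big),
\qquad\xi_e=\sum_{i=1}^Ne_id_i .
\]
For $0\le s\le1$ we have $0<d_{i+1}\le d_i/2$. So the points $\xi_e\in[0,1]$ are
$2^{-N-1}$-separated, and $b\le C$. For $4\le s\le L$ let
$j=\lceil2N/s\rceil\le N/2+1$. Then
\[
\sum_{i\ge j}|d_i|\le\frac L{2N}\sum_{i\ge j}2^{-i}(i-j+1)\le2^{1-j}L/N .
\]
Modulo $1$ the support is therefore covered by $2^{j-1}$ intervals of total length at
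most $L/N+2^{-N/2}$. Take $N$ large.
\end{proof}

For the rest of this section let $n\ge4$ and $1<p<\frac n{n-2}$, so $p<2$. Let
$\Omega\subset\R^{1+n}$ be bounded and open. Define $\cL$ and $\cD$ as in \eqref{D}, but
with arbitrary $V,a\in C^\infty(\Omega)$, $a>0$. Fix a compact $K\subset\Omega$ and a
continuous $\psi\ge0$ supported in its interior $K^\circ$. Put
\[
F=\Omega\cap J^+(K),\qquad\Lambda_0=1+|V|+a(1+|v|)^{p-1}.
\]
Call $v\in C^2(\Omega)$ \emph{admissible} if $\cD(v)>0$ and
$F\cap\{\cD(v)\le A\Lambda_0\}$ is compact for every $A$. In that case
$\Lambda_0\lesssim\cD(v)$ on $F$. A \emph{perturbation} is a function in
$C^2(\R^{1+n})$ supported in $J^+(K)$. Adding one changes $\cD(v)$ by $O(\Lambda_0)$, so
it preserves the compactness condition. An \emph{intensity} is a function
\begin{equation}\label{I}
I(t,x)=\int_{S^{n-1}}\int_0^\infty S(t-r,x-r\omega,\omega)\,dr\,d\omega
=\int_{\R^n}\frac{S\big(t-|x-y|,y,\frac{x-y}{|x-y|}\big)}{|x-y|^{n-1}}\,dy,
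\end{equation}
where $0\le S\in C_c(K^\circ\times S^{n-1})$.

\begin{lemma}\label{L33}
Let $v$ be admissible. There are a perturbation $w$, as small in $L^\infty$ as we wish,
and an intensity $I$, such that $\cD(v+w)>aI^{p/2}$ in $\Omega$ and
$\int aI^{p/2}\psi\ge c\int\cD(v)\psi$. The constant $c>0$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $f=\cD(v)$. Choose $0\le h\in C_c^\infty(K^\circ)$ with $ah^{p/2}\le f/2$ in
$\Omega$ and $ah^{p/2}\ge f/4$ on $\supp\psi$. Let $\chi$ be smooth and nondecreasing,
with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\frac12,\infty)$. For small $\tau$ put
$t_j=4j\tau$ and, with $z=(t,x)$,
\[
\beta_j(z)=\chi\Big(\frac{t-t_j}\tau\Big)h\big(t_j,x-(t-t_j)e_1\big),\qquad
\mathcal I(z,\xi)=\sum_j\beta_j(z)\,b\Big(\frac{t-t_j}\tau,\xi\Big).
\]
Here $b$ comes from Lemma \ref{L32}, with $L\tau\ge\operatorname{diam}\Omega$. The sum
has $O(1/\tau)$ terms. Each $(\p_t+\p_1)\beta_j$ is nonnegative and supported in
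$K^\circ$.

Let $H=(\mathcal I+\epsilon)^{p/2}$, and let a bar denote the mean in $\xi$. For
$t_j\le t\le t_{j+1}$, subadditivity and H\"older's inequality give
\[
\bar H\le\beta_j^{p/2}+C\tau^{-1}\epsilon^{1-p/2}+\epsilon^{p/2},\qquad
\beta_j\le h+C\tau .
\]
Since $f/a$ is bounded below on $F$, we get $a\bar H\le\frac34f$ on $F$ by taking $\tau$
and then $\epsilon$ small. For $t_j+\tau/2\le t\le t_j+\tau$, the bound $b\le C$ gives
$\overline{\mathcal I^{p/2}}\ge c\beta_j^{p/2}$, and there $\beta_j=h+O(\tau)$. Hence,
for small $\tau$,
\begin{equation}\label{gain}
\int a\,\overline{\mathcal I^{p/2}}\,\psi\ge c\int f\psi .
\end{equation}

For small $\ell$, the function $\mathcal I(z,x_2/\ell)$ is within $O(\ell)$ of an
intensity $I$, uniformly on $\Omega$. To see this, note that
$k=k_i(x_2/\ell-c_i(t-t_j)/\tau)$ is constant along the rays with direction
\[
\omega=\big(\sqrt{1-(c_i\ell/\tau)^2},\,c_i\ell/\tau,\,0,\dots,0\big)=e_1+O(\ell).
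\]
Integrating the source $k(\p_t+\p_1)\beta_j\ge0$ along these rays gives
$k\beta_j+O(\ell)$. Now spread each direction over a sufficiently small cap and sum over
$i,j$. In particular $I^{p/2}\le H(z,x_2/\ell)$ for small $\ell$. Also
$\int aI^{p/2}\psi$ tends to the left side of \eqref{gain} as $\ell\to0$.

By admissibility there is $\vartheta\in C_c^\infty(\Omega)$, $0\le\vartheta\le1$, with
$aH\le\frac34f$ for all $\xi$ on $F\cap\{\vartheta\ne1\}$. Let $Y(z,\xi)$ be the periodic
mean zero solution of $-\p_\xi^2Y=\vartheta a(H-\bar H)$. It vanishes outside $J^+(K)$.
With $w=\ell^2Y(z,x_2/\ell)$ we obtain, on $F$,
\[
\cD(v+w)-aH=f-\vartheta a\bar H-(1-\vartheta)aH+O(\ell)\ge\tfrac14f+O(\ell)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L34}
Let $v$ be admissible, and let $I$ be an intensity with $\cD(v)>aI^{p/2}$ in $\Omega$.
There are perturbations $w_k$, tending to zero as distributions, such that
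$\cD(v+w_k)>0$ and
\[
\liminf_{k\to\infty}\int a|w_k|^p\psi\ge c\int aI^{p/2}\psi .
\]
The constant $c>0$ depends only on $p$.
\end{lemma}

\begin{proof}
All inequalities below are on $F$, since nothing changes elsewhere. Choose a smooth
$a'\ge a$, with $a'>a$ on $K$ and $a'=a$ outside a compact subset of $\Omega$, such that
\[
f_0:=\cL v-a'(|v|^p+I^{p/2})>0 .
\]
The sets $F\cap\{f_0\le A\Lambda_0\}$ are still compact, so $\Lambda_0\lesssim f_0$. On
$K$ we have $a|y+y'|^p\le a'|y|^p+C_1|y'|^p$ for all real $y,y'$.

We shall choose a small weight $\eta$, then a mesh $h$, then a large frequency $\lambda$.
Let $y_j$ be the points of $h\mathbb Z^n$ in a fixed ball containing the spatial
projection of $K$. Put $r_j=|x-y_j|$, $\omega_j=(x-y_j)/r_j$ and
$R_j=(r_j^2+\lambda^{-2})^{1/2}$.

\smallskip
\textbf{Part I. A barrier at the sources.} Let $\sigma=n-\frac94$. Because $n\ge4$ and
$p<\frac n{n-2}$,
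\[
\max\{\rho,n-3\}<\sigma<n-2,\qquad\sigma p<\sigma+2 .
\]
Let $\Xi=\xi^n$, where $\xi\in C_c^\infty(K^\circ)$, $0\le\xi\le1$, and $\xi=1$ near the
spacetime projection of $\supp S$. We have
$-\Delta R_j^{-\sigma}\ge\sigma(n-2-\sigma)R_j^{-\sigma-2}$. Since $n\ge\sigma+2$, the
terms $\xi^{n-1}R_j^{-\sigma-1}$ and $\xi^{n-2}R_j^{-\sigma}$ are bounded by powers less
than one of $\Xi R_j^{-\sigma-2}$. Thus
$\square(\Xi R_j^{-\sigma})\ge c\,\Xi R_j^{-\sigma-2}-C$. Define
\[
B=\eta\,\Xi\sum_jh^nR_j^{-\sigma},\qquad G=c_1\eta\,\Xi\sum_jh^nR_j^{-\sigma-2}.
\]
As $\sum_jh^n\le C$, Jensen's inequality gives
$B^p\le C\eta\,\Xi\sum_jh^nR_j^{-\sigma p}$. So for a fixed small $c_1$ and all small
$\eta$, uniformly in $h$ and $\lambda$,
\begin{equation}\label{B}
\cL B-C_1B^p\ge G-C\eta\ge G-\tfrac18f_0,\qquad\|B\|_{L^p}\le C\eta .
\end{equation}

\textbf{Part II. The beams.} Consider the Riemann sum for \eqref{I},
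\[
I_h=\sum_jh^nS(t-r_j,y_j,\omega_j)r_j^{1-n}.
\]
Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$.
Insert the factors $\zeta(r_j/\delta)$. As $h\to0$ the resulting sum converges uniformly
to a function between $I-C\delta$ and $I$. Where a remaining term is nonzero, we have
$r_j\le2\delta$ and, for small $\delta$, $\Xi=1$. If all nonzero terms have
$r_j\ge1/\lambda$, the remainder is therefore at most $C\eta^{-1}\delta^{3/4}G$.

Now use $s^{p/2}\le\epsilon+C_\epsilon s$, and choose $\epsilon$, $\delta$, $h$ small in
this order. At the points just described,
\begin{equation}\label{Ih}
a'(I_h+\epsilon)^{p/2}\le a'I^{p/2}+\tfrac14f_0+\tfrac12G .
\end{equation}
We may also assume $\int aI_h^{p/2}\psi\ge\frac34\int aI^{p/2}\psi$.

Choose $A_j\in C_c^\infty(\R\times S^{n-1})$ with $A_j^2\le h^nS(\cdot,y_j,\cdot)$,
vanishing near the finitely many directions $\pm(y_i-y_j)/|y_i-y_j|$. Put
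$\alpha_j=A_j(t-r_j,\omega_j)r_j^{-\rho}$ and $J=\sum_j\alpha_j^2\le I_h$. By
approximation in $L^1$ we can arrange that
$\int aJ^{p/2}\psi\ge\frac12\int aI^{p/2}\psi$. Define
\[
W=\sum_j\zeta(\lambda r_j)\alpha_j\cos\phi_j,\qquad\phi_j=\lambda(t-r_j)+\theta_j .
\]
The constants in Part III do not depend on $\lambda$ or on the phases $\theta_j$.

\smallskip
\textbf{Part III. The inequality.} The $\alpha_j$ solve the transport equation, so
$\square(\alpha_j\cos\phi_j)=(\square\alpha_j)\cos\phi_j=O(r_j^{-\rho-2})$. The cutoff
terms live on $r_j\sim1/\lambda$ and obey the same bound. So the $j$th term of $W$ is
$O(R_j^{-\rho})$, and its d'Alembertian is $O(R_j^{-\rho-2})$. These quantities are large
only where $\Xi=1$. Since $\rho p<\rho+2<\sigma+2$,
\[
|N|+a'|W|^p\le C\Lambda_0+\tfrac14G,\qquad N:=\cL W-a'(|v+W|^p-|v|^p).
\]
Let $\Sigma$ be the compact set of points $(s,y_j)$ with $(s,\omega)\in\supp A_j$ for some
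$\omega$. Near $\Sigma$ the function $G$ is large when $\lambda$ is large. Outside a large
compact set, $f_0/\Lambda_0$ is large. Hence there is
$\vartheta\in C_c^\infty(\Omega\setminus\Sigma)$, $0\le\vartheta\le1$, such that for all
large $\lambda$
\begin{equation}\label{crude}
N\ge-\tfrac14f_0-\tfrac12G\qquad\text{where }\vartheta\ne1 .
\end{equation}

On $\supp\vartheta\cap\supp\alpha_j$ the distance $r_j$ is bounded below, so
$\zeta(\lambda r_j)=1$ there. Let $\Theta=v^2+J+\epsilon$. Concavity of
$s\mapsto s^{p/2}$ gives, on $\supp\vartheta$,
\[
|v+W|^p\le\Theta^{p/2}+\frac p2\Theta^{p/2-1}
\Big(2vW+\sum_{i\ne j}\alpha_i\alpha_j\cos\phi_i\cos\phi_j\Big).
\]
Since $\Theta^{p/2}\le|v|^p+(I_h+\epsilon)^{p/2}$, \eqref{Ih} yields there
\begin{equation}\label{fine}
N-\mathcal O\ge-a'I^{p/2}-\tfrac14f_0-\tfrac12G,\qquad
\mathcal O=\sum_jF_j\cos\phi_j+\sum_{i\ne j,\,\pm}F_{ij}\cos(\phi_i\pm\phi_j).
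\end{equation}
The coefficients are $C^2$ and independent of $\lambda$. They are supported in
$\supp\alpha_j$ and in $\supp\alpha_i\cap\supp\alpha_j$ respectively.

We remove $\vartheta\mathcal O$ by means of the identities
\begin{align*}
\square(\lambda^{-1}g\sin\phi_j)&=2(\p_t+\p_{r_j}+\rho/r_j)g\,\cos\phi_j+O(\lambda^{-1}),\\
\square(\lambda^{-2}g\cos(\phi_i\pm\phi_j))
&=\mp|\omega_i-\omega_j|^2g\cos(\phi_i\pm\phi_j)+O(\lambda^{-1}).
\end{align*}
In the first, solve $2(\p_t+\p_{r_j}+\rho/r_j)g=-\vartheta F_j$ along the outgoing rays,
with $g=0$ near $r_j=0$. In the second, divide by $|\omega_i-\omega_j|^2$. This is nonzero
on $\supp\vartheta F_{ij}$, because $\omega_i=\omega_j$ only in the excluded directions.
We obtain a perturbation $Y$ with $Y=O(\lambda^{-1})$ and
$\square Y=-\vartheta\mathcal O+O(\lambda^{-1})$ on $\Omega$.

Let $w=W+Y+B$. Combining \eqref{B}, \eqref{crude} and \eqref{fine}, we get for large
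$\lambda$
\begin{align*}
\cD(v+w)&\ge f_0+a'I^{p/2}+N-\vartheta\mathcal O+G-\tfrac18f_0-C\lambda^{-1}(\Lambda_0+G)\\
&\ge\tfrac58f_0+\tfrac12G-C\lambda^{-1}(f_0+G)>0 .
\end{align*}

\textbf{Part IV. The size of $w$.} Take the $\theta_j$ independent and uniform on
$[0,2\pi]$, and put $J_\lambda=\sum_j\zeta(\lambda r_j)^2\alpha_j^2$. Then
$\mathbb EW^2=J_\lambda/2$ and $\mathbb EW^4\le J_\lambda^2$. By H\"older's inequality,
$\mathbb E|W|^p\ge c_pJ_\lambda^{p/2}$. So for each large $\lambda$ some choice of phases
gives $\int a|W|^p\psi\ge\frac14c_p\int aI^{p/2}\psi$. By the Riemann--Lebesgue lemma,
$W\to0$ weakly in $L^p(\Omega)$ as $\lambda\to\infty$, whatever the phases. In view of
\eqref{B}, a diagonal sequence with $\eta\to0$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{T4}}

We first show that there is $c_0=c_0(n,p)>0$ with the following property. For $v\in X$ and
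$0\le\psi\in C_c(\Omega_T)$ there are $w_k$ such that
\begin{equation}\label{key}
v+w_k\in X,\qquad w_k\to0\text{ as distributions on }\Omega_T,\qquad
\liminf_{k\to\infty}\int a|w_k|^p\psi\ge c_0\int\cD(v)\psi .
\end{equation}

\subsubsection*{Part 1. $p\ge\frac n{n-2}$}

Let $f=\cD(v)$. Cover $\supp\psi$ by the cubes $Q\Subset\Omega_T$ of a grid. Take the grid
so fine that $f$ and $a$ vary by at most a factor two on each cube, and
$\sum_Q\min_Q\psi\int_Qf\ge\frac12\int f\psi$. Put $f_Q=\min_Qf$ and $a_Q=\max_Qa$. Let
$C_p$ satisfy $|v+w|^p\le|v|^p+C_p(|v|^{p-1}w+w^p)$ for $w\ge0$. Define $\alpha,\nu>0$ by
$\alpha\nu^2=C_pa_Q\alpha^p=f_Q/2$.

Let $0\le\chi\le1$ be smooth and compactly supported in the time interval of $Q$. Take it
equal to $1$ on half of that interval, positive inside its support, and convex near the
ends of its support. Then $\chi''\ge-C\chi$. With $W$ from Lemma \ref{L31}, set
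\[
w=\alpha\chi(t)\sum_jW(\nu(x-x_j))\qquad\text{on }Q .
\]
Here the balls $B(x_j,\ell/\nu)$ are disjoint and fill a fixed fraction of the spatial
cube. On each ball
\[
\cD(v+w)\ge f+\tfrac12f_Q\chi(W^p+AW-1)-C\chi W-\tfrac12f_Q\chi^pW^p\ge\tfrac12f_Q ,
\]
provided $A$ is large, independently of $\ell$. Moreover $\int_Qaw^p\ge cf_Q|Q|$ and
$\int_Qw=O(\ell^2)$. Letting $\ell\to0$ proves \eqref{key}.

\subsubsection*{Part 2. $n\ge4$ and $p<\frac n{n-2}$}

Let $q=(t+M)^2-|x|^2$. The inversion $\iota(t,x)=(-t-M,x)/q$ maps the open forward cone with
vertex $(-M,0)$ onto an open backward cone and preserves the causal order. On $\Omega_T$ we
have $t+M-|x|>1$. So $q\ge t$ there, and $\Omega=\iota(\Omega_T)$ is bounded.

Put $\tilde v\circ\iota=q^\rho v$, $\tilde V\circ\iota=q^2V$ and
$\tilde a\circ\iota=q^{2-\rho(p-1)}a$. The conformal covariance of $\square$ gives
\[
\tilde\cD(\tilde v)\circ\iota=q^{\rho+2}\cD(v),\qquad
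(\tilde a|\tilde w|^p)\circ\iota=q^{\rho+2}a|w|^p,\qquad
\Lambda_0\circ\iota\lesssim q^{\rho+2}\Lambda .
\]
By \eqref{margin}, $\tilde v$ is admissible for every compact $K\subset\Omega$. Apply Lemma
\ref{L33} and then Lemma \ref{L34}, absorbing the Jacobian and the power of $q$ into
$\psi$. The resulting perturbations pull back to functions $w$ that vanish near the initial
and lateral boundaries. They satisfy $|w|\le C\varpi$ and $|\square w|\le C\varpi t^{-2}$,
so they preserve \eqref{margin}. A diagonal sequence gives \eqref{key}.

\subsubsection*{Part 3. The category argument}

Fix $T_j\uparrow T$. Test $\cL v\ge a|v|^p$ with $\chi(t)^k$, where $k\ge\frac{2p}{p-1}$ is
an integer and $0\le\chi\in C_c^\infty([1,T))$ equals $1$ on $[1,T_j]$. Since
$|\cL\chi^k|\le C\chi^{k/p}$, Young's inequality shows that $X$ is bounded in each
$L^p(\Omega_{T_j})$. So $\overline X$ is compact and metrizable in the weak topology.

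The restriction maps from $\overline X$ to $L^p(\Omega_{T_j})$, with the norm topology on
the target, are pointwise limits of continuous maps, namely mollifications. By Baire's
theorem their common points of continuity form a residual subset of $\overline X$.

Let $v$ be such a point, and let $v_k\in X$ tend weakly to $v$. Then $v_k\to v$ strongly in
each $L^p(\Omega_{T_j})$. Suppose that $\int_{\Omega_{T_j}}\cD(v_k)\ge2\delta>0$ along a
subsequence. Choose $\psi_k\in C_c(\Omega_{T_j})$ with $0\le\psi_k\le1$ and
$\int\cD(v_k)\psi_k\ge\delta$. By \eqref{key} there are $v_k'\in X$ that tend weakly to $v$
and satisfy $\int_{\Omega_{T_j}}a|v_k'-v_k|^p\ge c_0\delta/2$. This contradicts continuity
at $v$.

Hence $\cD(v_k)\to0$ in each $L^1(\Omega_{T_j})$. Passing to the limit in the weak
formulation shows that $t^{-\mu/2}v$ solves \eqref{P}. Finally, \eqref{key} shows that
$\overline X$ has no isolated points. So its residual subsets are dense and uncountable.
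\qed

\section{Proof of Theorems \ref{T1}--\ref{T3}}

For $n=2$ the forward fundamental solution of $\cL$ is
\begin{equation}\label{ker}
\frac{\cosh\frac{(\mu-1)\tau}2}{\cosh\frac\tau2}\,E(t-t',x-x'),\qquad
\cosh\tau=1+\frac{(t-t')^2-|x-x'|^2}{2tt'} .
\end{equation}
Indeed, $t^{5/2}\cL t^{-1/2}$ acts on functions of $\tau$ as
$\p_\tau^2+2\coth\tau\,\p_\tau+\frac34+m$. This operator annihilates
$\cosh\frac{(\mu-1)\tau}2/\sinh\tau$, so \eqref{ker} solves the equation inside the cone.
The factor in front of $E$ is a smooth function of $\cosh\tau$ that equals $1$ on the cone.
So the only singular term produced by $\cL$ is the Dirac mass. In particular the kernel is
nonnegative, and it is comparable to $E$ on bounded time intervals.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $v$ and $\tilde v$ correspond to a weak solution and to a locally bounded one. Both
satisfy Duhamel's formula with the kernel \eqref{ker}, by uniqueness for the linear equation
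in distributions. Fix $1<T_1<T_2<T$ and a cone
$\mathcal C=\{1\le t\le T_1,\ |x|\le R-t\}$. Put
\[
f=\big||v|^p-|\tilde v|^p\big|\one_{\mathcal C},\qquad
g=C_1(1+|v|^p)\one_{1\le t\le T_2},
\]
with $C_1$ so large that $f\le g$. Duhamel's formula and the lower bound on the kernel give
$E*g\le C(1+|v|)$ for $1\le t\le T_2$. So $g$ satisfies the hypothesis of Lemma \ref{L23}.
Also $|v-\tilde v|\le CE*f$ on $\mathcal C$.

Suppose that $f=0$ for $t<t_0$, and let $f_\delta=f\one_{t<t_0+\delta}$. Since $\tilde v$ is
bounded on $\mathcal C$,
\begin{equation}\label{fd}
f_\delta\le CE_\delta*f_\delta+C(E_\delta*f_\delta)^p .
\end{equation}
Let $p\ge2$. Using $\|E_\delta\|_{L^1}\le\delta^2$ and Lemmas \ref{L22} and \ref{L23}, we get
\[
\cW(f_\delta)\le C\delta^{2p}\cW(f_\delta)+C\delta^c\cV(f_\delta)
\le C(\delta^{2p}+\delta^c)\cW(f_\delta)<\infty .
\]
If $p<2$, then $\|E_\delta\|_{L^p}\to0$ as $\delta\to0$. In that case \eqref{fd} and Young's
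inequality give $\|f_\delta\|_{L^1}\le o(1)\|f_\delta\|_{L^1}$. In both cases $f_\delta=0$
for some $\delta>0$ independent of $t_0$. Starting from $t_0=1$, finitely many steps give
$f=0$. So $v=\tilde v$ on $\mathcal C$.

(ii) Let $\kappa=\frac2{p-1}$ and $q=p+1$. The condition $p>p_s(2)$ is equivalent to
$(1-\kappa)q>1$. Write the points of the forward cone as $(t-1,x)=\lambda\xi$, with $\xi$ in
the unit hyperboloid $\mathbb H^2$. We seek $u=\lambda^{-\kappa}U(\xi)\ge0$, extended by
zero. The equation $u=E*u^p$ becomes $U=\mathcal KU^p$. The kernel of $\mathcal K$, as a
function of the hyperbolic distance $r$, is
\[
\frac1{2\pi}\int_0^{e^{-r}}\frac{\lambda^{-\kappa}\,d\lambda}
{\sqrt{(e^r-\lambda)(e^{-r}-\lambda)}}
\lesssim e^{-(1-\kappa)r}\Big(1+\log_+\frac1r\Big)\lesssim(\cosh r-1)^{-b},
\]
where we fix $\frac1q<b<\min\{1-\kappa,\frac12,\frac2q\}$.

In polar coordinates $\cosh r-1\ge\sinh r_1\sinh r_2(1-\cos\phi)$. So the angular mean of the
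kernel is at most $C(\sinh r_1\sinh r_2)^{-b}$, which belongs to
$L^q(\mathbb H^2\times\mathbb H^2)$. Hence $\mathcal K$ is compact from radial $L^{q'}$ to
$L^q$. The form $\int g\,\mathcal Kg$ therefore attains a positive maximum on the radial unit
ball of $L^{q'}$, at some $g\ge0$. The Euler--Lagrange equation is $\mathcal Kg=cg^{1/p}$
with $c>0$. So a multiple $U\in L^q$ of $g^{1/p}$ solves $U=\mathcal KU^p$. By H\"older's
inequality,
\[
\int_{t<2}u^p=C\int_{\mathbb H^2}U^p(\cosh r_1)^{\kappa-1}<\infty .
\]
By scaling $u\in L^p_{loc}$. Thus $u=E*u^p$ is a nonzero weak solution with zero data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $q=(t-1+M)^2-|x|^2$, and let $h''=(T-t)^{-1/2}$ with $h(1)=h'(1)=0$. Put
$u=\ve t^{-\mu/2}v_L+\eta hq_+^3$. Since $\square q_+^3\ge0$ and $\p_t(hq_+^3)\ge0$, we have
$(\square+\frac\mu t\p_t)u\ge\eta h''q_+^3$. On $\supp v_L$ the function $q$ is bounded below
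by a positive constant. So $|u|^p\le C(\ve+\eta)^pq_+^3$, with $C$ uniform for bounded $T$.
Hence $t^{\mu/2}u$ is a strict supersolution if $\eta=1$ and $T-1$ is small. It is also one
if $T<\infty$ is given and $\ve\le\eta\ll1$. Now apply Theorem \ref{T4}.
\end{proof}

For Theorem \ref{T3} we need a linear decay estimate.

\begin{lemma}\label{L51}
Let $m'\le\frac14$ and
\begin{equation}\label{beta}
\beta<\min\Big\{\rho,\ \rho+\tfrac12-\sqrt{\tfrac14-m'}\Big\}.
\end{equation}
There is $k_0$ with the following property. If $(\square+m't^{-2})H=0$, with compactly
supported $C^{k_0}$ data at $t=1$, then $|H|\le Ct^{-\rho}(1+|t-|x||)^{-\beta}$.
\end{lemma}

\begin{proof}
By a partition of unity and translations in $x$, assume that the data are supported in
$|x|\le\frac14$. Then $t-|x|\ge\frac34$ on $\supp H$. Let $q=t^2-|x|^2$. In the variables
$(s,x')=(-t,x)/q$ the function $\tilde H=q^\rho H$ solves $(\square+m's^{-2})\tilde H=0$. The
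plane $s=-1$ is the hyperboloid $t=\frac12+(\frac14+|x|^2)^{1/2}$. The part of $\supp H$ on
or below it is compact. So $\tilde H$ has compactly supported data on $s=-1$, and we may
solve on all of $[-1,0)\times\R^n$.

The Fourier transform $h$ of $\tilde H$ solves $h''+(|\xi|^2+m's^{-2})h=0$. For
$|s|\langle\xi\rangle\ge1$, Gronwall's inequality bounds $\langle\xi\rangle|h|+|h'|$ by a
constant times its initial value. For $|s|\langle\xi\rangle\le1$, rescale $s$ by
$\langle\xi\rangle$. The equation then has a regular singular point with exponents
$\frac12\pm\sqrt{\frac14-m'}>\beta-\rho$. So $h$ grows by at most $C|s|^{\beta-\rho}$,
uniformly in $\xi$. Integrating in $\xi$ gives $|\tilde H|\le C|s|^{\beta-\rho}$, that is,
$|H|\le Ct^{\beta-\rho}q^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Part 1. The exponents.} Let $m'=-|m|$ if $n=3$, and $m'=m$ otherwise. Put
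$\cL'=\square+m't^{-2}$ and $\beta_0=\frac2{p-1}-\frac{n+\mu-1}2$. Then
\[
p>p_s(n+\mu)\iff p\beta_0<1,\qquad p>1+\tfrac2n\iff\beta_0<\rho+1-\tfrac\mu2 .
\]
Fix $\beta>\beta_0$ with $p\beta<1$ and $\beta<\rho+1-\frac\mu2$. Since
$\beta<\frac n{n+2}\le\rho$, \eqref{beta} holds for $m$. It also holds for $m'$. Indeed, if
$m'\ne m$, then $n=3$, $m'\ge-\frac14$ and $\beta<\frac35<\frac32-\frac1{\sqrt2}$. Fix
$\gamma$ with $\max\{\beta,0\}<\gamma<\min\{1,1-(p-1)\beta\}$, and let
$\nu=(p-1)(\beta-\beta_0)>0$. For $t\ge1$ and bounded $y>0$,
\begin{equation}\label{pow}
a\,(t^{-\rho-\beta}y^{-\beta})^p\lesssim t^{-\nu}\,t^{-\rho-\beta-2}y^{\gamma-\beta-1}.
\end{equation}

\textbf{Part 2. A global barrier.} Let $y=1-|x|^2/t^2$. For $\delta\in\{0,\gamma\}$ and
$\alpha=\rho-\beta+2\delta$,
\[
\square\big(t^{-\rho-\beta}y_+^{\delta-\beta}\big)=t^{-\rho-\beta-2}
\big(\alpha(\alpha+1)y_+^{\delta-\beta}-4\delta(\delta-\beta)y_+^{\delta-\beta-1}\big)
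\]
in distributions on $t>0$. For very negative $\beta$ this is a direct calculation. It extends
to our $\beta$ by analytic continuation, since all terms present stay locally integrable. By
\eqref{beta}, $(\rho-\beta)(\rho-\beta+1)+m'>0$. So for a small $\epsilon>0$ the function
$\Phi=t^{-\rho-\beta}(y_+^{-\beta}-\epsilon y_+^{\gamma-\beta})\ge0$ satisfies
\[
\cL'\Phi\gtrsim t^{-\rho-\beta-2}y_+^{\gamma-\beta-1}\gtrsim t^\nu a\Phi^p .
\]
Let $R=M-1$ and $\varphi=(R^2-|x|^2)_+^k$, with $k$ large. Put $\Psi=\Phi*_x\varphi$ and
$G=\cL'\Psi$. By the homogeneity of $\Phi$, $\Psi$ is $C^{k-1}$. For $t\ge1$ it is supported
in $\overline\Omega_\infty$. Jensen's inequality gives $a\Psi^p\lesssim t^{-\nu}G$.

In $\Omega_\infty$ let $d=t+R-|x|$ and $e=\min\{d,R,1\}$. Restrict the convolution to the
ball of radius $e/4$ centred at $\min\{|x|,R-e/2\}\,x/|x|$. For $x'$ in this ball,
$t-|x-x'|\sim d$ and $\varphi(x')\gtrsim e^k$. Hence
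\begin{equation}\label{Glow}
G\gtrsim t^{-\rho-1-\gamma}d^{\gamma-\beta-1}e^{k+n}.
\end{equation}

Let $H$ solve $\cL'H=0$ with the same data as $\Psi$ at $t=1$. Apply Lemma \ref{L51} to the
spatial derivatives of $H$ and $v_L$. Both functions vanish for $d\le0$, so Taylor's formula
gives
\[
|H|+|v_L|\lesssim t^{-\rho}d^{-\beta}e^{k-k_1},
\]
with $k_1$ independent of $k$. Choose $k$ with $p(k-k_1)\ge k+n$. The function $Z=\Psi-H$ has
zero data, and $\cL'Z=G$. By \eqref{Glow}, and \eqref{pow} with $y=d/t$,
\begin{equation}\label{Z}
a(|Z|+|v_L|)^p\le Ct^{-\nu}G .
\end{equation}

\textbf{Part 3. $n\ge4$.} Let $v=\ve v_L+\eta Z$ with $\ve\le\eta\ll1$. By \eqref{Z},
$\cD(v)\ge\eta G/2>0$ in $\Omega_\infty$. On $J^+(K)$ the quantity $d$ is bounded below, and
$\varpi\sim(td)^{-\rho}$. Since $\beta<\gamma<1<\rho$, \eqref{pow}--\eqref{Z} give
$\Lambda\lesssim(t^{\gamma-1}+t^{-\nu})G$ there. So $v$ is a strict supersolution with
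$T=\infty$, and Theorem \ref{T4} applies.

\textbf{Part 4. $n=2,3$.} Let $\mathcal E$ and $\mathcal E'$ be the solution operators of
$\cL$ and $\cL'$ with zero data. Then $\mathcal E'$ preserves positivity, and
$|\mathcal EF|\le\mathcal E'|F|$. For $n=2$ this follows from \eqref{ker}. For $n=3$ it
follows by expanding both operators in Neumann series around Kirchhoff's formula.

We have $Z=\mathcal E'G$. So by \eqref{Z}, for small $\ve$, the map
$w\mapsto\mathcal E(a|\ve v_L+w|^p)$ preserves the set of continuous functions with
$|w|\le\ve Z$. On each bounded time interval the iterates starting from $0$ are uniformly
bounded. Their successive differences therefore satisfy a linear Volterra inequality, and
they converge uniformly. The limit gives a continuous global solution. For $n=2$ and
$p<p_s(2)$ it is the only weak solution, by Theorem \ref{T1}(i).
\end{proof}

\end{document}
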